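# Boundary orbits of wandering domains: square-summability, sharp growth bounds and exceptional sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osborne and Sixsmith proved that almost every boundary point of a wandering domain of an entire function has the same ω-limit set as the interior points. Martí-Pete, Rempe and Waterman showed that the spherical distances between the two orbits tend to zero. We prove that these distances are square-summable, with a sharp universal bound, and that no stronger decay holds in general. The result covers all wandering domains of meromorphic functions, where even convergence to zero had been left open. For simply connected wandering domains of entire functions, we show that the two orbits have the same size up to a power of a logarithm, and we find the optimal exponent. We also determine the ideal generated by the exceptional sets.

## 1. Introduction

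Let $f$ be a transcendental entire or meromorphic function, with Fatou set $F(f)$ and Julia set $J(f)$. Let $U$ be a wandering domain, so that the Fatou components $U_n\supset f^n(U)$, $n\ge0$, are pairwise disjoint. Write $I(f)$ for the escaping set, and $BU(f)$ for the set of points whose orbits are neither escaping nor bounded.

Harmonic measure is denoted by $\omega(z,\cdot,U)$, and "almost every" on $\partial U$ refers to it. We use the chordal distance and the normalised spherical area
$$
\chi(v,w)=\frac{|v-w|}{\sqrt{1+|v|^2}\sqrt{1+|w|^2}},\qquad d\sigma=\frac{dA(w)}{\pi(1+|w|^2)^2}.
$$
The sphere then has diameter $1$ and area $1$. Normalised length on $\mathbb T=\partial\mathbb D$ is denoted by $\lambda$.

### Previous results

The following are known for entire $f$.

* Rippon and Stallard [RS] proved that if $U\subset I(f)$, then almost every point of $\partial U$ escapes.
* Osborne and Sixsmith [OS] proved that almost every $\zeta\in\partial U$ has the same ω-limit set as the points of $U$. In particular, if $U\subset BU(f)$, then almost every boundary point lies in $BU(f)$.
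* The strongest result of this kind that I know is due to Martí-Pete, Rempe and Waterman [MRW, Theorem 1.11]. For $z\in U$ and almost every $\zeta\in\partial U$,
$$
\chi(f^n(\zeta),f^n(z))\to0. \tag{1}
$$
Boundary points at which (1) fails are called *maverick*. A weaker form of (1) follows from independent work of Benini, Evdoridou, Fagella, Rippon and Stallard [BEFRS, Theorem 9.3].

The proof in [MRW] extends to meromorphic functions when all the $U_n$ are simply connected. The general meromorphic case is left open there.

### New results

For $z\in U$, and for $\zeta\in\partial U$ at which all iterates are defined, put
$$
S_z(\zeta)=\sum_{n=0}^\infty\chi(f^n(\zeta),f^n(z))^2 .
$$

**Theorem 1.**

(a) *Let $U$ be a wandering domain, of any connectivity, of a transcendental entire or meromorphic function. Let $z\in U$ and $a=\sum_{n\ge0}\sigma(U_n)$. Then*
$$
\int_{\partial U}S_z\,d\omega(z,\cdot,U)\le a\le 1,\qquad 
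\int_{\partial U}\exp\Big(\frac{S_z}{22a}\Big)\,d\omega(z,\cdot,U)\le4 .
$$

(b) *The bound $1$ is best possible. Moreover, for every positive sequence $(\varepsilon_n)\in\ell^2$ there are an entire function $f$, a wandering domain $U$ and a point $z\in U$ such that, for all large $n$,*
$$
\chi(f^n(\zeta),f^n(z))\ge\varepsilon_n\quad\text{for every }\zeta\in\partial U.
$$

Part (a) implies the results listed above and settles the meromorphic case. It also gives an estimate that is uniform in $f$, $U$ and $z$. The boundary points whose orbits are at distance at least $\varepsilon$ from the orbit of $z$ at $N$ or more times have harmonic measure at most $4e^{-N\varepsilon^2/22}$.

The chordal distance says little about orbits near $\infty$. The next theorem compares their sizes. Write $\langle w\rangle=3+|w|$.

**Theorem 2.**

(a) *Let $U$ be a simply connected wandering domain of a transcendental entire function, and let $z\in U$. For almost every $\zeta\in\partial U$ and every $\gamma>2$,*
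$$
\big(\log\langle f^n(z)\rangle\big)^{-\gamma}\le\frac{\langle f^n(\zeta)\rangle}{\langle f^n(z)\rangle}\le\big(\log\langle f^n(z)\rangle\big)^{\gamma}\quad\text{for all large }n. \tag{2}
$$

(b) *There is an example in which, for every $\gamma<2$ and every $\zeta\in\partial U$, each inequality in (2) fails infinitely often.*

In particular, if $U$ is simply connected and escaping, then $\log|f^n(\zeta)|\sim\log|f^n(z)|$ for almost every $\zeta$, however slowly or quickly $U$ escapes.

Our last theorem concerns the exceptional set. Let $f$ be entire and let $\varphi:\mathbb D\to U$ be a Riemann map. Let $\Xi\subset\mathbb T$ be the set where the radial limit of $\varphi$ exists, is finite and is maverick. By (1), $\lambda(\Xi)=0$. Generalising a question of Bishop, [MRW] asks whether $\Xi$ has zero logarithmic capacity, and shows that $\Xi$ can contain any compact set of zero capacity.

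Call $E\subset\mathbb T$ *realisable* if, for every sequence of positive integers $d_n\to\infty$, there is an example with $U\subset I(f)$, and also one with $U\subset BU(f)$, in which:

* $U$ is bounded by a $C^\infty$ Jordan curve;
* $f^n|_U$ is at most $d_n$-to-one for each $n$;
* $E\subset\Xi$.

**Theorem 3.**

(a) *Suppose that, for some $d<\infty$, every $f^n|_U$ is at most $d$-to-one. Then the set where $\varphi$ has a finite radial limit $\zeta$ with $S_{\varphi(0)}(\zeta)=\infty$ has zero logarithmic capacity. In particular, so does $\Xi$.*

(b) *Every $F_\sigma$ set $E\subset\mathbb T$ of length zero is realisable. One can arrange that $\varphi(E)\subset BU(f)$ when $U\subset I(f)$, and that $\varphi(E)\subset I(f)$ when $U\subset BU(f)$.*

(c) *Every subset of $\mathbb T$ of length zero is the union of two realisable sets.*

Thus the ideal generated by the sets $\Xi$ is exactly the ideal of null sets. No stronger notion of smallness on $\mathbb T$ that passes to subsets and finite unions can replace "length zero".

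According to [EMR], a manuscript [MRW2] answers Bishop's question. I have not seen that manuscript. I therefore claim no priority for the answer to that question, and Theorem 3 may overlap with it. The main results of this paper are Theorems 1 and 2, which do not depend on Theorem 3.

## 2. Estimates for harmonic measure

We regard $\omega(w,\cdot,\Omega)$ as the exit distribution from $\Omega$ of Brownian motion on the sphere started at $w$. In Lemmas 4 and 5, $\Omega\subset\widehat{\mathbb C}$ is any domain with non-polar complement, and $w\in\Omega$.

The first lemma is a spherical form of the Alexander–Taylor–Ullman inequality [ATU]. Its proof is the classical level-set argument.

**Lemma 4.** $\displaystyle\int\chi(\zeta,w)^2\,\omega(w,d\zeta,\Omega)\le\sigma(\Omega)$.

*Proof.* Harmonic measures converge weakly along an exhaustion of $\Omega$, so we may assume that $\Omega$ is smoothly bounded. After a rotation, $w=0$.

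Use the round metric of total area $1$, and put $t(\zeta)=\chi(\zeta,0)^2=|\zeta|^2/(1+|\zeta|^2)$. Direct computation shows that $\Delta t=4\pi(1-2t)$, and that $t$ is uniformly distributed on $[0,1]$ with respect to $\sigma$. Hence any set $W$ of area $m$ satisfies
$$
\int_W(1-2t)\,d\sigma\le\int_0^m(1-2x)\,dx=m(1-m).
$$
Let $G$ be the Green function of $\Omega$ with singularity $-\log|\zeta|$ at $0$, and let $m(s)=\sigma(\{G>s\})$. Green's formula gives
$$
\int t\,d\omega=\frac1{2\pi}\int_\Omega G\,\Delta t\,d\sigma
=2\int_0^\infty\!\!\int_{\{G>s\}}(1-2t)\,d\sigma\,ds\le\int_0^\infty2m(s)(1-m(s))\,ds .
$$
For almost every $s$, the set $\{G=s\}$ is smooth. Its length $L$ satisfies the spherical isoperimetric inequality $L^2\ge4\pi m(1-m)$. By Cauchy–Schwarz and the coarea formula,
$$
L^2\le\int_{\{G=s\}}|\nabla G|\cdot\int_{\{G=s\}}|\nabla G|^{-1}=2\pi\,(-m'(s)).
$$
So $2m(1-m)\le-m'$, and $\int t\,d\omega\le\int_0^\infty(-m')\,ds\le\sigma(\Omega)$. ∎

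**Lemma 5.** $\displaystyle\int\exp\Big(\frac{\chi(\zeta,w)^2}{22\,\sigma(\Omega)}\Big)\,\omega(w,d\zeta,\Omega)\le4$.

*Proof.* Put $\alpha=\sigma(\Omega)$. Fix $0<r\le1$ and an integer $N\ge1$, and let $\rho=r/(2N)$. For $1\le j\le N$, let $\alpha_j$ be the area of
$$
\Omega\cap\{(2j-2)\rho<\chi(\cdot,w)<2j\rho\}.
$$
Consider a path from $w$ that exits $\Omega$ at distance at least $r$ from $w$. It first meets, in order, the circles $\chi(\cdot,w)=(2j-1)\rho$. Let $x_j\in\Omega$ be its first point on the $j$-th circle. The path then reaches distance $\rho$ from $x_j$, before meeting the next circle and no later than exiting $\Omega$.

Apply Lemma 4 and Chebyshev's inequality to the component of $\Omega\cap\{\chi(\cdot,x_j)<\rho\}$ containing $x_j$. This shows that the conditional probability of the $j$-th such step is at most $\alpha_j/\rho^2$. By the strong Markov property and the arithmetic–geometric mean inequality,
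$$
\omega(w,\{\chi(\cdot,w)\ge r\},\Omega)\le\prod_{j=1}^N\frac{\alpha_j}{\rho^2}\le\Big(\frac{4N\alpha}{r^2}\Big)^N .
$$
Taking $N=\lfloor r^2/(4e\alpha)\rfloor$ gives the bound $\exp(1-r^2/(4e\alpha))$. This bound is trivial if $N=0$.

Thus $X=\chi(\cdot,w)^2/(4e\alpha)$ satisfies $\omega(X\ge x)\le\min(1,e^{1-x})$, and so $\int e^{X/2}d\omega\le2\sqrt e<4$. Since $8e<22$, the lemma follows. ∎

**Lemma 6.** *In the setting of Theorem 1(a), all iterates are defined at almost every point of $\partial U$, and $f^n$ pushes $\omega(z,\cdot,U)$ forward to $\omega(f^n(z),\cdot,U_n)$.*

*Proof.* Each $U_n$ omits the open set $U_{n+1}$, so it has non-polar complement. Let $W_t$ be Brownian motion from $z$, with exit time $\tau$ from $U$. Almost surely it avoids the countable set consisting of $\infty$ and its iterated preimages. Then every $f^n$ is holomorphic near $W_\tau$.

By conformal invariance, $(f^n(W_t))_{t<\tau}$ is a time-changed Brownian motion from $f^n(z)$. It stays in $U_n$ and converges to $f^n(W_\tau)\in J(f)$. This limit is therefore its first exit point from $U_n$. ∎

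## 3. The upper bounds

### Proof of Theorem 1(a)

Put $a_n=\sigma(U_n)$ and $\chi_n(\zeta)=\chi(f^n(\zeta),f^n(z))$. The $U_n$ are disjoint, so $a\le1$. Lemmas 4–6 give
$$
\int\chi_n^2\,d\omega(z,\cdot,U)\le a_n,\qquad\int\exp\Big(\frac{\chi_n^2}{22a_n}\Big)\,d\omega(z,\cdot,U)\le4 .
$$
Summing the first inequality over $n$ proves the first assertion. For the second, Jensen's inequality gives
$$
\exp\Big(\frac{S_z}{22a}\Big)=\exp\Big(\sum_n\frac{a_n}{a}\cdot\frac{\chi_n^2}{22a_n}\Big)\le\sum_n\frac{a_n}a\exp\Big(\frac{\chi_n^2}{22a_n}\Big),
$$
and we integrate. ∎

### Proof of Theorem 2(a)

Since $f$ is entire and $U$ is simply connected, every $U_n$ is simply connected. (This standard fact is also used in [OS].)

We use Beurling's projection theorem [GM, Theorem III.9.2] in the following form. Suppose that a closed set $K$ meets every circle centred at $0$ of radius less than $T$, and let $|v|<T$. Then Brownian motion from $v$ reaches the circle of radius $T$ before hitting $K$ with probability at most $\frac4\pi\sqrt{|v|/T}$.

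Fix $p\in J(f)$, write $z_n=f^n(z)$, and for $k\ge3$ let
$$
N_k=\{n:e^k\le|z_n-p|<e^{k+1}\}.
$$
For $n\in N_k$ put $V_n=e^{-k}(U_n-p)$ and $v_n=e^{-k}(z_n-p)$, so that $1\le|v_n|<e$. For fixed $k$ these rescaled domains are disjoint, and hence
$$
\sum_{n\in N_k}\sigma(V_n)\le1. \tag{3}
$$

Let $A=\{1/9<|v|<9\}$ and $T>9$. Below, $C$ denotes absolute constants. Apply Lemma 4 to the component of $V_n\cap A$ containing $v_n$. It shows that Brownian motion from $v_n$ reaches $\partial A$ before leaving $V_n$ with probability at most $C\sigma(V_n)$.

The set $\widehat{\mathbb C}\setminus V_n$ is connected and contains $0$ and $\infty$, so it meets every circle centred at $0$. Apply Beurling's theorem, both directly and after inversion. From any point of $V_n\cap\partial A$, the probability of reaching modulus $T$ or $1/T$ before leaving $V_n$ is at most $CT^{-1/2}$.

The strong Markov property, Lemma 6 and (3) now give
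$$
\sum_{n\in N_k}\omega\big(z,\{\zeta:e^{-k}|f^n(\zeta)-p|\notin[1/T,T]\},U\big)\le CT^{-1/2}.
$$
Fix $2<\beta<\gamma$ and take $T=k^\beta$. The right-hand side is then summable in $k$. By the Borel–Cantelli lemma, for almost every $\zeta$, all but finitely many pairs $(k,n)$ with $n\in N_k$ satisfy
$$
k^{-\beta}\le e^{-k}|f^n(\zeta)-p|\le k^\beta .
$$
For $k\ge k_0(p,\beta,\gamma)$, this implies the inequalities in (2).

For the indices $n\notin\bigcup_{k\ge k_0}N_k$, the points $z_n$ lie in a fixed bounded set. Along these indices, Theorem 1(a) gives $\langle f^n(\zeta)\rangle/\langle z_n\rangle\to1$ for almost every $\zeta$. Since $\log\langle z_n\rangle\ge\log3>1$, the inequalities in (2) eventually hold for these indices too.

Finally, let $\gamma$ decrease to $2$ along a sequence. ∎

## 4. Sharpness

A *chart* is a function that is holomorphic and injective on a neighbourhood of $\overline{\mathbb D}$. In this section only, we use the following special case of the realisation theorem of Evdoridou, Martí-Pete and Rempe. It is the entire case of [EMR, Theorem 1.1], applied to the model maps $\psi_{n+1}\circ\psi_n^{-1}$.

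> Let $\psi_n$, $n\ge0$, be charts such that the sets $\psi_n(\overline{\mathbb D})$ are pairwise disjoint and tend to $\infty$. Let $\eta_n>0$. Then there are a transcendental entire function $f$, a wandering Jordan domain $U$ and a homeomorphism $\varphi:\overline{\mathbb D}\to\overline U$ such that $|f^n\circ\varphi-\psi_n|\le\eta_n$ on $\overline{\mathbb D}$ for all $n$.

### Proof of Theorem 1(b)

Conjugate any example by $w\mapsto R(w-z)$. As $R\to\infty$, the term $n=0$ of the sum tends to $1$ uniformly on the boundary. So the bound $1$ is best possible.

Now let $(\varepsilon_n)\in\ell^2$, and let $s_n\in[32\varepsilon_n,64\varepsilon_n)$ be an integer power of $2$. Choose $n_1<n_2<\cdots$ with $\sum_{n\ge n_k}s_n^2\le16^{-k}$.

The squares of sides $s_n$, $n_k\le n<n_{k+1}$, can be placed with disjoint interiors in $[4^{-k},2\cdot4^{-k}]\times[0,4^{-k}]\subset\mathbb D$. To do so, insert them as dyadic subsquares in decreasing order of size. Let $c_n$ be their centres, and put
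$$
\psi_n(\xi)=\frac1{c_n+8\varepsilon_n\xi}\qquad(n\ge n_1).
$$
For $n<n_1$, take affine charts with disjoint images in $\mathbb D$. The sets $\psi_n(\overline{\mathbb D})$ are disjoint and tend to $\infty$.

Inversion is a chordal isometry, so $\chi(\psi_n(\xi),\psi_n(0))\ge4\varepsilon_n$ for $\xi\in\mathbb T$ and $n\ge n_1$. Apply the quoted theorem with $\eta_n=\varepsilon_n$, and take $z=\varphi(0)$. ∎

### Proof of Theorem 2(b)

We use rotations to sweep short arcs around the circle, as in [BEFRS, Theorem D]. With $m=n+2$, put
$$
R_m=(2m)^{5m},\qquad\theta_m=\sum_{j=1}^m\frac1j,\qquad
\psi_n(\xi)=R_m\left(\frac{1+(1-\frac1m)e^{i\theta_m}\xi}{1-(1-\frac1m)e^{i\theta_m}\xi}\right)^2 .
$$
These are charts, and $(2m)^{5m-2}\le|\psi_n|\le(2m)^{5m+2}$ on $\overline{\mathbb D}$. Their images are therefore disjoint and tend to $\infty$. Apply the quoted theorem with $\eta_n=1$, and take $z=\varphi(0)$. Then $|f^n(z)-R_m|\le1$.

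Fix $\xi\in\mathbb T$. Since $\theta_m\to\infty$ with increments $1/m$, we have $|e^{i\theta_m}\xi-1|\le1/m$ for infinitely many $m$. For these $m$, $|\psi_n(\xi)|\ge m^2R_m/4$. Likewise $|e^{i\theta_m}\xi+1|\le1/m$ infinitely often, and then $|\psi_n(\xi)|\le4R_m/m^2$.

Since $\log R_m=m^{1+o(1)}$, each inequality in (2) fails infinitely often when $\gamma<2$. ∎

## 5. Proof of Theorem 3(a)

The proof is a vector-valued version of Beurling's theorem on radial variation.

Let $M$ be a rotation of the sphere sending $\varphi(0)$ to $\infty$, and put $G_n=M\circ f^n\circ\varphi$ for $n\ge1$. These functions are at most $d$-to-one, and their images are disjoint subsets of the bounded set $\widehat{\mathbb C}\setminus M(U)$. Hence
$$
\rho=\Big(\sum_{n\ge1}|G_n'|^2\Big)^{1/2}\in L^2(\mathbb D).
$$
Put $L(\xi)=\int_0^1\rho(s\xi)\,ds$. The Poisson formula and Minkowski's inequality give
$$
\rho(r^2\xi)\le\int_{\mathbb T}\frac{1-r^2}{|\xi-r\eta|^2}\,\rho(r\eta)\,d\lambda(\eta).
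$$

Let $\mu$ be a probability measure on $\mathbb T$ with finite logarithmic energy. This energy equals $\sum_{j\ge1}|\hat\mu(j)|^2/j$. The Poisson integral $P\mu$ therefore satisfies
$$
\|P\mu\|_{L^2(\mathbb D)}^2=\pi\sum_{j\in\mathbb Z}\frac{|\hat\mu(j)|^2}{|j|+1}<\infty .
$$
Integrating the inequality for $\rho$ against $2r\,dr\,d\mu(\xi)$ gives
$$
\int L\,d\mu\le\frac1\pi\int_{\mathbb D}\rho\,P\mu\,dA<\infty .
$$
So the Borel set $\{L=\infty\}$ carries no such measure, and it has zero capacity.

If $L(\xi)<\infty$ and $\varphi$ has a finite radial limit $\zeta$ at $\xi$, then Minkowski's inequality gives
$$
S_{\varphi(0)}(\zeta)\le1+\sum_{n\ge1}\Big(\int_0^1|G_n'(s\xi)|\,ds\Big)^2\le1+L(\xi)^2<\infty .\qquad∎
$$

## 6. Realising null sets

The construction borrows two ideas. From [MRW] we take the stretching of a wandering domain through a region where $f$ is nearly linear. From [EMR] we take the preservation of an exact conjugacy by interpolation along critical orbits; Lemma 8 is a variant of their conjugacy lemma. The realisation theorems of [EMR] do not provide the stretching we need, so we give the construction in full.

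### 6.1. Three lemmas

**Lemma 7.** *Let $A\subset\mathbb C$ be closed, with $\widehat{\mathbb C}\setminus A$ connected and locally connected at $\infty$. Let $h$ be bounded and continuous on $A$, and holomorphic in its interior. Then $h$ is a uniform limit on $A$ of entire functions that agree with $h$, to any prescribed finite order, at finitely many prescribed interior points.*

*Proof.* Let $X$ be the space of such functions $h$, with the supremum norm. By Arakelyan's theorem [G, Chapter IV], the subspace $Y$ of entire functions bounded on $A$ is dense in $X$.

The interpolation data define a continuous linear map $\Lambda:X\to\mathbb C^N$. Density gives $\Lambda(Y)=\Lambda(X)$, so there is a linear right inverse $Q:\Lambda(X)\to Y$. If $y_\nu\in Y$ and $y_\nu\to h$, then the functions $y_\nu+Q\Lambda(h-y_\nu)$ have the required properties. ∎

**Lemma 8.** *Let $u$ be a chart, let $h$ be holomorphic near $u(\overline{\mathbb D})$, and put $v=h\circ u$. Let $P\subset\mathbb D$ be a finite set containing all critical points of $v$ in $\overline{\mathbb D}$. Suppose that holomorphic functions $h_\nu$ and $v_\nu$ converge uniformly to $h$ and $v$ on fixed neighbourhoods of $u(\overline{\mathbb D})$ and $\overline{\mathbb D}$ respectively. Suppose also that, for each $p\in P$, both $h_\nu$ at $u(p)$ and $v_\nu$ at $p$ have the same value and local degree as $v$ at $p$.*

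*Then for large $\nu$ there are charts $u_\nu$ with $h_\nu\circ u_\nu=v_\nu$ and $u_\nu=u$ on $P$, and $u_\nu\to u$ uniformly on a fixed neighbourhood of $\overline{\mathbb D}$.*

*Proof.* Replacing $h_\nu$ by $h_\nu\circ u$, we may assume that $u=\mathrm{id}$ and $h=v$.

Near a point of $\overline{\mathbb D}\setminus P$, the function $v$ is injective. Local inverses then give solutions $h_\nu^{-1}\circ v_\nu\to\mathrm{id}$ on a fixed small disc.

Near a point $p\in P$ of local degree $d$, write
$$
v=v(p)+\alpha^d,\qquad h_\nu=v(p)+\alpha_\nu^d,\qquad v_\nu=v(p)+\beta_\nu^d .
$$
Here $\alpha$ is univalent near $p$, the functions $\alpha,\alpha_\nu,\beta_\nu$ vanish at $p$, and $\alpha_\nu,\beta_\nu\to\alpha$. Then $\alpha_\nu^{-1}\circ\beta_\nu$ is a solution on a fixed small disc. It fixes $p$ and tends to the identity.

Cover $\overline{\mathbb D}$ by finitely many of these discs. Any non-empty intersection of two of them is connected and contains a disc on which $v$ is injective. For large $\nu$, the two solutions therefore agree on a smaller disc, and hence on the whole intersection. So the solutions patch together to give $u_\nu\to\mathrm{id}$ near $\overline{\mathbb D}$. Since $u_\nu'\to1$, the $u_\nu$ are charts for large $\nu$. ∎

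**Lemma 9.** *Let $0<\delta<1$, and let $K\subset\mathbb T$ be compact with $\lambda(K)<\delta/(2\pi)$. Then there is a finite Blaschke product $b$ with $b(0)=0$ and $|b-1|\le\delta$ on $K$.*

*Proof.* Cover $K$ by a non-empty finite union $O$ of open arcs $(e^{i\alpha_j},e^{i\beta_j})$ with disjoint closures, such that $\theta=\lambda(O)<\delta/(2\pi)$. Put
$$
R(w)=\exp\Big(i\pi\int_O\frac{\xi+w}{\xi-w}\,d\lambda(\xi)\Big)=e^{-i\pi\theta}\prod_j\frac{e^{i\beta_j}-w}{e^{i\alpha_j}-w}.
$$
This rational function has argument $\pi\,\omega(w,O,\mathbb D)$ in $\mathbb D$. So it maps $\mathbb D$ into the upper half-plane, $\mathbb T$ into $\mathbb R\cup\{\infty\}$, and $O$ into the negative real axis. Also $R(0)=e^{i\pi\theta}$.

Hence $b=(R-e^{i\pi\theta})/(R-e^{-i\pi\theta})$ is a finite Blaschke product fixing $0$. Since $\theta<1/2$, on $O$ we have $|R-e^{-i\pi\theta}|\ge1$, and so $|b-1|\le2\sin\pi\theta<\delta$. ∎

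### 6.2. The construction

Let $H=\{\operatorname{Im}w\le2\}$ and $H'=\{\operatorname{Im}w\le1\}$. Call an entire function $f$ *admissible* if $f(0)=0$ and $|f(w)-6w|\le1$ on $H$. Cauchy's estimate then gives $|f'-6|\le1$ on $H'$. So $f$ is injective on $H'$, and
$$
5|w|\le|f(w)|\le7|w|\qquad(w\in H'). \tag{4}
$$
If $\operatorname{Im}v<5$, then $w\mapsto w+(v-f(w))/6$ is a contraction of $H'$ into its interior. Hence $f$ has a univalent inverse branch
$$
g:\{\operatorname{Im}v<5\}\to\{\operatorname{Im}w<1\}.
$$

**Proposition 10.** *Suppose that we are given:*

* *real numbers $x_0<x_1<\cdots\to\infty$, defining rectangles $Q_k=\{x_k<\operatorname{Re}w<x_{k+1},\ 3<\operatorname{Im}w<4\}$;*
* *charts $\psi_k$ with $\psi_k(\overline{\mathbb D})\subset Q_k$, where $\psi_0$ is affine;*
* *integers $0=n_0<n_1<\cdots$;*
* *non-constant finite Blaschke products $b_1,b_2,\dots$.*

*Put $c_n=b_k$ if $n=n_{k-1}+1$, and $c_n=\mathrm{id}$ otherwise. Then there are an admissible function $f$ and continuous maps $u_n:\overline{\mathbb D}\to\mathbb C$, univalent in $\mathbb D$, such that:*

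1. *$f\circ u_n=u_{n+1}\circ c_{n+1}$ for all $n\ge0$;*
2. *$u_{n_k}(\overline{\mathbb D})\subset Q_k$ and $|u_{n_k}-\psi_k|\le1$ for all $k$;*
3. *$u_n(\overline{\mathbb D})\subset H'$ for all other $n$;*
4. *$u_0$ is injective and $C^\infty$ on $\overline{\mathbb D}$, with non-vanishing derivative.*

*Proof.* Let $\eta_k=\min\{1,\frac12\operatorname{dist}(\psi_k(\overline{\mathbb D}),\partial Q_k)\}$.

At stage $k$ we shall have an entire function $f_k$ with $f_k(0)=0$ and $\sup_H|f_k(w)-6w|<1$. We shall also have charts $u_0,\dots,u_{n_k}$, depending on $k$, with $u_{n_k}=\psi_k$. They will satisfy property 1 for $f_k$ and $n<n_k$, together with these strict inequalities on $\overline{\mathbb D}$:
$$
|u_{n_l}-\psi_l|<\eta_l\ \ (l\le k),\qquad\operatorname{Im}u_n<1\ \ (\text{other }n),\qquad|u_0'-\psi_0'|<\tfrac12|\psi_0'| . \tag{5}
$$
Start with $f_0(w)=6w$ and $u_0=\psi_0$. Suppose that stage $k$ is complete, and put $N=n_{k+1}$.

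*Extending the model.* Let $g$ be the inverse branch of $f_k$ described above, and define charts
$$
u_n=g^{N-n}\circ\psi_{k+1}\qquad(n_k<n\le N).
$$
Let $A_k=H\cup\{\operatorname{Re}w\le x_k\}$. Let $K=\psi_k(r\overline{\mathbb D})\subset Q_k$, where $r>1$ is sufficiently close to $1$. Define
$$
h=f_k\ \text{ on }A_k,\qquad h=u_{n_k+1}\circ b_{k+1}\circ\psi_k^{-1}\ \text{ on }K .
$$
For every $n<N$, the set $u_n(\overline{\mathbb D})$ lies in the interior of $A_k\cup K$, and $h\circ u_n=u_{n+1}\circ c_{n+1}$.

*Approximation.* Choose finite sets $P_0,\dots,P_N\subset\mathbb D$ such that, for $n<N$, the set $P_n$ contains the critical points of $c_{n+1}$ in $\mathbb D$, and $c_{n+1}(P_n)\subset P_{n+1}$. Recall that finite Blaschke products have no critical points on $\mathbb T$.

The complement of $A_k\cup K$ is an open quadrant with a closed Jordan disc removed. So Lemma 7 applies to the bounded function $h-f_k$. We obtain entire functions $h_\nu\to h$, uniformly on $A_k\cup K$, with $h_\nu(0)=0$. They can be chosen to agree with $h$ to order $\max_{n\le N}\deg c_n$ at every point of $\bigcup_{n<N}u_n(P_n)$.

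*Restoring the conjugacy.* Put $u_{N,\nu}=\psi_{k+1}$. For $n=N-1,\dots,0$ in turn, apply Lemma 8 with
$$
u=u_n,\qquad P=P_n,\qquad v_\nu=u_{n+1,\nu}\circ c_{n+1}.
$$
Its hypotheses hold by the interpolation, and because $u_{n+1,\nu}$ is a chart agreeing with $u_{n+1}$ on $P_{n+1}$. We obtain charts $u_{n,\nu}\to u_n$, equal to $u_n$ on $P_n$, with
$$
h_\nu\circ u_{n,\nu}=u_{n+1,\nu}\circ c_{n+1}.
$$

For large $\nu$, the function $f_{k+1}=h_\nu$ and the charts $u_{n,\nu}$ satisfy all the requirements of stage $k+1$. We also take $\nu$ so large that
$$
\sup_{A_k}|f_{k+1}-f_k|<2^{-k},\qquad\|u_{n,\nu}-u_n\|_{C^k(\overline{\mathbb D})}<2^{-k}\quad(n\le n_k).
$$

*The limit.* Every compact set lies in $A_k$ for large $k$, so $f_k$ converges locally uniformly to an admissible function $f$. For each $n$, the charts converge in $C^\infty(\overline{\mathbb D})$. Property 1 passes to the limit, and (5) gives properties 2–4.

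The limit $u_n$ is non-constant, because $f^n\circ u_0=u_n\circ c_n\circ\dots\circ c_1$. By Hurwitz's theorem it is univalent in $\mathbb D$. ∎

### 6.3. A criterion for realisability

We fix some geometric data once and for all. Choose inductively points $p_j,q_j$ on the line $\operatorname{Im}w=7/2$ and integers $\ell_j\ge1$, in the order $p_j,\ell_j,q_j$, so that
$$
\operatorname{Re}p_1=4,\qquad\operatorname{Re}q_j>\operatorname{Re}p_j,\qquad\operatorname{Re}p_{j+1}=\operatorname{Re}q_j+3,
$$
and
$$
5^{-\ell_j}(|p_j|+2)\le1,\qquad7^{-\ell_j}(|q_j|-2)\ge j. \tag{6}
$$
Let
$$
T_j=\{\operatorname{Re}p_j-1<\operatorname{Re}w<\operatorname{Re}q_j+1,\ 3<\operatorname{Im}w<4\}.
$$
Consecutive rectangles $T_j$ are separated by gaps of width $1$. We regard the unit square immediately to the left of $T_1$ as the gap preceding $T_1$.

Choose charts $\Psi_j$ with $\Psi_j(\overline{\mathbb D})\subset T_j$ as follows:

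* in the *escaping case*, $\Psi_j(0)=q_j$ and $\Psi_j(1)=p_j$;
* in the *oscillating case*, $\Psi_j(0)=p_j$ and $\Psi_j(1)=q_j$.

Such a chart is given by $\xi\mapsto\Phi(r\xi)$, for a suitable Riemann map $\Phi:\mathbb D\to T_j$ and a suitable $r<1$. Finally, choose $\delta_j\in(0,1)$ so that, in both cases,
$$
|\Psi_j-\Psi_j(1)|\le1\quad\text{on }I_j=\{\xi\in\mathbb T:|\xi-1|\le\delta_j\}.
$$

**Proposition 11.** *Let $\beta_j$ be finite Blaschke products fixing $0$, and let $B_j=\beta_j\circ\dots\circ\beta_1$. Put*
$$
E^*=\{\xi:B_j(\xi)\in I_j\text{ for infinitely many }j\},\qquad E_*=\{\xi:B_j(\xi)\in I_j\text{ for all large }j\}.
$$
*If $E_*$ is dense in $\mathbb T$, then $E^*$ is realisable. Moreover, $\varphi(E^*)\subset BU(f)$ in the example with $U\subset I(f)$, and $\varphi(E_*)\subset I(f)$ in the example with $U\subset BU(f)$.*

*Proof.* Given $d_n\to\infty$, choose integers $m_j\ge1$ with $d_n\ge\deg B_j$ for all $n\ge m_j$. Cut the gap preceding $T_j$ vertically into $m_j$ rectangles. List these rectangles and the $T_j$ from left to right as $Q_0,Q_1,\dots$. Apply Proposition 10 with the following data.

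* If $Q_k=T_j$, take $\psi_k=\Psi_j$, $b_k=\beta_j$ and $n_k=n_{k-1}+\ell_j+1$. Write $t_j=n_k$ and $s_j=t_j-\ell_j$.
* Otherwise, take $\psi_k$ affine and, if $k\ge1$, take $b_k=\mathrm{id}$ and $n_k=n_{k-1}+1$.

Put $\varphi=u_0$, $U=\varphi(\mathbb D)$ and $z=\varphi(0)$. Then $\partial U$ is a $C^\infty$ Jordan curve.

*Valence.* The valence of $f^n|_U$ is $1$ for $n<s_1$, and $\deg B_j$ for $s_j\le n<s_{j+1}$. Since $s_j\ge m_j$, it is at most $d_n$.

*Orbits.* Let $\xi\in\overline{\mathbb D}$ and $\zeta=\varphi(\xi)$. Then
$$
|f^{t_j}(\zeta)-\Psi_j(B_j(\xi))|\le1,
$$
and $f^n(\zeta)\in H'$ for $s_j\le n<t_j$. By (4) and (6),
$$
\begin{aligned}
|f^{t_j}(\zeta)-p_j|\le2&\ \Longrightarrow\ |f^{s_j}(\zeta)|\le1,\\
|f^{t_j}(\zeta)-q_j|\le2&\ \Longrightarrow\ |f^n(\zeta)|\ge j\quad(s_j\le n\le t_j).
\end{aligned}
$$
Outside the time intervals $[s_j,t_j)$, the orbit passes successively through the rectangles $Q_k$, which tend to $\infty$.

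In the escaping case it follows that $z\in I(f)$ and $\varphi(E^*)\subset BU(f)$. In the oscillating case it follows that $z\in BU(f)$ and $\varphi(E_*)\subset I(f)$. In both cases, the following holds for every $\zeta\in\varphi(E^*)$:

$(\ast)$ Along a subsequence of the times $s_j$, one of the orbits of $z$ and $\zeta$ stays in $\overline{\mathbb D}$ while the other tends to $\infty$.

Since $BU(f)\neq\emptyset$, the function $f(w)-6w$ is not identically zero. It vanishes at $0$ and is bounded in a half-plane, so $f$ is transcendental.

*$U$ is a wandering domain.* We have $\operatorname{Im}f^n\le4$ on $U$ for all $n$, so $U\subset F(f)$ by Montel's theorem.

If a point of $\varphi(E^*)$ were in $F(f)$, it would lie in the same Fatou component as $z$. This contradicts $(\ast)$, because a limit of iterates on a component is either finite everywhere or identically $\infty$. Since $E^*$ is dense and $J(f)$ is closed, $\partial U\subset J(f)$.

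Each $f^n(U)$ is therefore a domain in $F(f)$ whose boundary lies in $f^n(\partial U)\subset J(f)$, so it is a Fatou component. The components $f^{n_k}(U)\subset Q_k$ are distinct, so $U$ is wandering. It lies in $I(f)$ or $BU(f)$ according as $z$ does [OS, Theorem 1.1 and its proof]. By $(\ast)$, every point of $\varphi(E^*)$ is maverick. ∎

### 6.4. Proof of Theorem 3(b) and (c)

Fix a dense sequence $(\xi_i)$ in $\mathbb T$, and put $Z_j=\{\xi_1,\dots,\xi_j\}$.

**(b)** Write $E=\bigcup_jK_j$, where $K_1\subset K_2\subset\cdots$ are compact null sets. Put $B_0=\mathrm{id}$. Given $B_{j-1}$, the set $B_{j-1}(K_j\cup Z_j)$ is compact and null. Lemma 9 provides $\beta_j$ mapping it into $I_j$, and we put $B_j=\beta_j\circ B_{j-1}$. Then $E_*$ contains $E$ and every $\xi_i$, so Proposition 11 applies.

**(c)** We use alternating blocks, as in Bartoszyński's decomposition of a null set into two "small" sets [B]. Let $\lambda(E)=0$. Choose closed arcs $J_i$ with $\sum_i\lambda(J_i)<\infty$ such that each point of $E$ lies in infinitely many of them.

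We construct integers $i_1<i_2<\cdots$, which define compact blocks
$$
K_l=\bigcup_{i_l\le i<i_{l+1}}J_i .
$$
At the same time we construct two sequences of compositions $B^{(1)}_j$ and $B^{(2)}_j$, starting from $B_0^{(1)}=B_0^{(2)}=\mathrm{id}$. Write $l=2j-2+s$ with $j\ge1$ and $s\in\{1,2\}$.

* Choose $i_l$ so large that
$$
\max_{\mathbb T}\big|(B^{(s)}_{j-1})'\big|\cdot\sum_{i\ge i_l}\lambda(J_i)<\frac{\delta_j}{2\pi}.
$$
* Once $i_{l+1}$ has also been chosen, the compact set $B^{(s)}_{j-1}(K_l\cup Z_j)$ is determined, and its measure is less than $\delta_j/(2\pi)$. Use Lemma 9 to choose $\beta_j^{(s)}$ mapping it into $I_j$, and put $B_j^{(s)}=\beta_j^{(s)}\circ B_{j-1}^{(s)}$.

These choices are not circular. For $l\ge3$, the product $B^{(s)}_{j-1}$ belongs to block $l-2$. It is therefore known once $i_{l-1}$ has been chosen, before we choose $i_l$.

Let $E_s$ be the set of points of $E$ that lie in infinitely many $K_l$ with $l\equiv s\pmod 2$. Then $E=E_1\cup E_2$. For the sequence $(B_j^{(s)})$, the set $E_*$ contains every $\xi_i$, and $E^*$ contains $E_s$. By Proposition 11, both $E_1$ and $E_2$ are realisable. ∎

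## References

[ATU] H. Alexander, B. A. Taylor and J. L. Ullman, *Areas of projections of analytic sets*, Invent. Math. 16 (1972), 335–341.

[B] T. Bartoszyński, *On covering of real line by null sets*, Pacific J. Math. 131 (1988), 1–12.

[BEFRS] A. M. Benini, V. Evdoridou, N. Fagella, P. J. Rippon and G. M. Stallard, *Boundary dynamics for holomorphic sequences, non-autonomous dynamical systems and wandering domains*, Adv. Math. (2024); arXiv:2203.06235.

[EMR] V. Evdoridou, D. Martí-Pete and L. Rempe, *Wandering dynamics of transcendental functions*, arXiv:2602.09952 (2026).

[G] D. Gaier, *Lectures on Complex Approximation*, Birkhäuser, 1987.

[GM] J. B. Garnett and D. E. Marshall, *Harmonic Measure*, Cambridge University Press, 2005.

[MRW] D. Martí-Pete, L. Rempe and J. Waterman, *Eremenko's conjecture, wandering Lakes of Wada, and maverick points*, J. Amer. Math. Soc. (2025); arXiv:2108.10256.

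[MRW2] D. Martí-Pete, L. Rempe and J. Waterman, *Maverick capacity*, 2026, as cited in [EMR].

[OS] J. W. Osborne and D. J. Sixsmith, *On the set where the iterates of an entire function are neither escaping nor bounded*, Ann. Acad. Sci. Fenn. Math. 41 (2016), 561–578; arXiv:1503.08077.

[RS] P. J. Rippon and G. M. Stallard, *Boundaries of escaping Fatou components*, Proc. Amer. Math. Soc. 139 (2011), 2807–2820.
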